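\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{bsl}{Basic Structure Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\sL}{\mathscr L}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathrm i}
\newcommand{\myre}{\operatorname{Re}}
\newcommand{\myim}{\operatorname{Im}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[Hausdorff limits of external rays via winding numbers]{Hausdorff limits of external rays:\\ a winding number approach}
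\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Petersen and Zakeri on the structure and complexity of Hausdorff limits of periodic external rays.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the limits of a periodic external ray when the polynomial is perturbed within the connectedness locus. Petersen and Zakeri \cite{PZ1} described the topology of these limits and bounded their complexity. We derive their results from classical facts by a shorter route, in which the delicate part of the planar topology is reduced to one winding number computation.

Let $P_n\to P$ be monic polynomials of degree $d\ge2$ with connected Julia sets. Write $J$ and $K$ for the Julia set and filled Julia set of $P$. Let $\theta\in\RR/\ZZ$ have period $q$ under multiplication by $d$, and put
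$$
f:=P^{\circ q},\qquad D:=d^q .
$$
The rays $R_n$ and $R$ of $P_n$ and $P$ at angle $\theta$ land at points $\zeta_n$ and $\zeta$. We assume, as we may along a subsequence, that $\zeta_n\to\zeta_\infty$ and that the closures $\ov{R_n}$ in the sphere have a Hausdorff limit $\sL$. When $\zeta$ is parabolic, $\sL$ may be larger than $\ov R$; early examples are in Goldberg and Milnor \cite{GM}. Kapiamba \cite{K1,K2} uses Lavaurs maps to describe such limits for quadratic polynomials, and conditions for $\sL=\ov R$ in terms of multipliers are given in \cite{PZ2} and by Wang \cite{W}. We know of no proof of the general results below other than the one in \cite{PZ1}.

The following four statements are all due to Petersen and Zakeri. In them $\HH$ is the right half-plane, and a \bit{basin} is a periodic Fatou component whose points are attracted to a parabolic cycle.

\begin{bsl}
The part of $\sL$ outside $K$ is $R\cup\{\infty\}$, and $f$ fixes every point of $\sL\cap J$. For every $u\in\sL\cap\mathring K$ there are a basin $B=f(B)$ and a univalent map $g:\HH\to B$ with
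$$
g(1)=u,\qquad f(g(z))=g(Dz).
$$
The set $\sL\cap g(\HH)$ is the arc $\gamma=g(]0,+\infty[)$. As $t\to0$ and $t\to+\infty$, $g(t)$ tends to fixed points $w^-(\gamma)$ and $w^+(\gamma)$ of $f$ in $J$, and $f'(w^+(\gamma))=1$. If these two points differ, then $f$ has at least two critical points in $B$, counted with multiplicity.
\end{bsl}

Such a $\gamma$ is an \bit{$\sL$-arc}. It is \bit{heteroclinic} if $w^-(\gamma)\ne w^+(\gamma)$. Otherwise it is \bit{homoclinic} and \bit{based at} this common point, and $\ov\gamma$ bounds a Jordan domain $\Delta_\gamma$. Arcs contained in $\Delta_\gamma$ are said to be \bit{inside} $\gamma$. An \bit{earring} is a maximal nested family of homoclinics.

\begin{thmx}[Trichotomy]\label{A}
There are finitely many heteroclinics, say $N\ge0$. They can be numbered $\gamma_1,\dots,\gamma_N$ so that $\sL\cap J$ consists of $N+1$ distinct points $w_0=\zeta,w_1,\dots,w_N=\zeta_\infty$ with
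$$
w^+(\gamma_j)=w_{j-1},\qquad w^-(\gamma_j)=w_j\qquad(1\le j\le N).
$$
Consequently, exactly one of the following holds.
\begin{itemize}
\item \bit{Tame:} $\sL=\ov R$, and $\zeta=\zeta_\infty$ is repelling or parabolic.
\item \bit{Semi-wild:} $\sL\supsetneq\ov R$ and $\zeta=\zeta_\infty$. Here $N=0$, and at least one homoclinic is based at $\zeta$.
\item \bit{Wild:} $\sL\supsetneq\ov R$ and $\zeta\ne\zeta_\infty$. Here $N\ge1$.
\end{itemize}
\end{thmx}

The arc $\sL^*:=\ov R\cup\ov{\gamma_1}\cup\dots\cup\ov{\gamma_N}$ is the \bit{spine} of $\sL$.

\begin{thmx}[Anatomy]\label{B}
The set $\sL\sm\sL^*$ is a finite, possibly empty, union of earrings based at points of $\{w_0,\dots,w_N\}$. If a basin meets $\sL$, the intersection is one heteroclinic or one earring. An earring based at $w_j$ with $j<N$ has only one arc.
\end{thmx}

Let $M$ be the number of earrings and $M^\#$ the number of cycles of basins that contain an earring. Let $p$ be the period of $\zeta_\infty$ under $P$. Let $\nu$ be its degeneracy order, that is, the number of cycles of basins attached to its orbit (so $\nu=0$ if $\zeta_\infty$ is repelling).

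\begin{thmx}[Complexity]\label{C}
We have
$$
2N+M^\#\le d-1\qquad\text{and}\qquad 2N+M\le d-1+\Big(\frac qp-1\Big)\nu .
$$
In particular, $2N+M\le d-1$ when $\nu=0$ or $p=q$.
\end{thmx}

Theorem D of \cite{PZ1} is an independent construction of extremal examples, and we do not revisit it. The proofs here rest on two observations.

$\bullet$ By compactness, only finitely many $\sL$-arcs leave a given neighborhood of the fixed points of $f$. Between two of them, $R_n$ has to stay near a single fixed point. So the arcs form a chain from $\zeta_\infty$ to $\zeta$, and this chain cannot close up because $K$ is full. This gives Theorem \ref{A} (\S\ref{secA}).

$\bullet$ Suppose that the ray visits a cycle of basins twice. Short transversals then join segments of $R_n$ and of its images into a closed curve. A neighboring ray crosses this curve in one direction only, so the curve winds around the part of $R_n$ at lower potential. This is the trapping theorem of \S\ref{secB}, and Theorems \ref{B} and \ref{C} both follow from it in a few lines.

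The first observation replaces the study of arcwise-connectivity and of the order of heteroclinics in \cite[\S\S3--4]{PZ1}. The second replaces the good disks, the two unlinking theorems, the study of periods and the case analysis in \cite[\S\S5--6]{PZ1}. It is modeled on the ``Bendixson sack'' from the proof of the Poincar\'e--Bendixson theorem, and it uses the classical Borsuk--Eilenberg idea of testing separation by a continuous logarithm.

Several ingredients come from \cite{PZ1}: limits of rescaled B\"ottcher coordinates, which occur earlier in the work of Deniz \cite{De} and also in \cite{K1}; the order by potential; the disjoint annuli in the \'Ecalle cylinder; the fixed point count in Lemma \ref{three}; and the final count of critical points. All of these are proved below, and no result of \cite{PZ1} is assumed.

\section{Background material}

We write $F$ for the finite set of fixed points of $f$ in $\CC$. Note that $P$ permutes $F$.

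\subsection{External rays}\label{rays}
Let $G_n$ and $\beta_n$ be the Green's function and the B\"ottcher coordinate of $P_n$. For $j\in\ZZ/q\ZZ$, $z\in\HH$ and $t>0$, set
$$
\varphi_n^j(z):=\beta_n^{-1}\big(\exp(z+2\pi\ii\,d^j\theta)\big),\qquad R_n^j(t):=\varphi_n^j(t).
$$
We omit the superscript when $j=0$, and the subscript for the objects that belong to $P$. Thus
\begin{equation}\label{bott}
P_n(\varphi_n^j(z))=\varphi_n^{j+1}(dz),\qquad G_n(\varphi_n^j(z))=\myre z .
\end{equation}
The following facts are standard (see \cite{DH} and \cite[\S\S9, 18]{M}). We have $G_n\to G$ and $\varphi_n^j\to\varphi^j$ locally uniformly, and the $\varphi_n^j$ are uniformly bounded on each set $\{0<\myre z\le C\}$. A ray of period $q$ lands at a repelling or parabolic fixed point of the $q$-th iterate. In particular $\zeta,\zeta_\infty\in F$. Finally, $K$ is full, so the interior of a Jordan curve in $K$ lies in a single Fatou component.

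\subsection{Parabolic basins}\label{basins}
We use the following classical results \cite[\S\S10, 16]{M}. A bounded Fatou component $B=f(B)$ is simply connected, and it is the immediate basin of an attracting fixed point, a Siegel disk, or a basin in our sense. In the last case the iterates of $f$ converge locally uniformly on $B$ to a point $w\in\partial B$ with $f'(w)=1$, and we call $B$ a basin \bit{at} $w$. There is then a Fatou coordinate $\Phi:B\to\CC$ with $\Phi\circ f=\Phi+1$. It maps a petal $W\subset B$ conformally onto $\HH$, and every orbit in $B$ eventually stays in $W$. There are finitely many basins at $w$, and every cycle of basins contains a critical point of $P$.

\begin{lemma}\label{three}
Let $B=f(B)$ be a basin, and let $\gamma:\,]0,+\infty[\,\to B$ be a path with $f(\gamma(t))=\gamma(Dt)$. If $\gamma$ has distinct limits in $\partial B$ at its two ends, then $f:B\to B$ has degree $k\ge3$.
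\end{lemma}

\begin{proof}
A conformal map $h$ from $B$ to the upper half-plane conjugates $f$ to a real rational map $b$ of degree $k$. A Riemann map takes curves that land at distinct boundary points to curves that land at distinct boundary points \cite[Proposition 2.14]{Po}. So the ends of $h\circ\gamma$ are two distinct fixed points of $b$. Put the forward one at $\infty$. Then $b(z)=az+c+O(1/z)$ with real coefficients, and the orbit $z_m:=h(\gamma(D^m))$ tends to $\infty$.

The hyperbolic distance between consecutive points of an orbit tends to $0$ in $W\cong\HH$, hence also in $B$. Therefore $|z_{m+1}-z_m|/\myim z_m\to0$, which forces $a=1$. If $c\neq0$, then $|z_m|\sim|c|m$ and $\myim z_{m+1}=(1+O(m^{-2}))\myim z_m$. So $\myim z_m$ is bounded while $|z_{m+1}-z_m|\to|c|$, a contradiction. Hence $b(z)=z+O(1/z)$, and the fixed point $\infty$ has multiplicity at least $3$. Since $b$ has another fixed point, $k+1\ge4$.
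\end{proof}

\subsection{A convention on limits}
To avoid repeated extraction of subsequences, we fix a non-principal ultrafilter on the indices $n$ and take all limits in $n$ along it. ``For almost all $n$'' means for all $n$ in a member of the ultrafilter. Ordinary limits keep their values, and every sequence in a compact metric space now converges to one of its subsequential limits. This applies to numbers in $[0,+\infty]$, to points of the sphere and, by Montel's theorem, to locally bounded sequences of holomorphic maps. We will often prove that a property holds for almost all $n$ by choosing a point of $R_n$ where it fails and passing to the limit.

\section{$\sL$-arcs and their basic properties}

Let $\sL^j$ be the set of all limits $\lim R_n^j(t_n)$, and let $\La$ be the union of the $q$ sets $\sL^j$. Then $\sL^0=\sL$, and $P(\sL^j)=\sL^{j+1}$ by \eqref{bott}. By \S\ref{rays}, the point $\lim R^j_n(t_n)$ belongs to $K$ if $t:=\lim t_n$ is $0$. Otherwise it equals $R^j(t)$, where $R^j(+\infty)=\infty$. In particular, $\sL\sm K=R\cup\{\infty\}$.

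\subsection{Rescaling limits}
A \bit{scale} is a sequence $s=(s_n)$ in $]0,1]$ with limit $0$. For each scale the limit
$$
g_s^j(z):=\lim\varphi_n^j(s_nz)
$$
exists locally uniformly on $\HH$. By \eqref{bott}, it takes values in $K$ and satisfies
\begin{equation}\label{func}
P(g_s^j(z))=g_s^{j+1}(dz),\qquad f(g_s^j(z))=g_s^j(Dz).
\end{equation}
The map $z\mapsto\varphi_n^j(s_nz)$ is injective where $|\myim z|<\pi/s_n$. By Hurwitz's theorem, $g_s^j$ is either univalent or a constant, which then lies in $F$.

If $g_s^j$ is univalent, we call $V=g_s^j(\HH)\subset\mathring K$ a \bit{strip}. We call the oriented arc $\gamma(t)=g_s^j(t)$, $t>0$, an \bit{arc of $\sL^j$} with scale $s$, or a \bit{$\La$-arc} when $j$ is unspecified. By \eqref{func}, $f$ maps $V$ bijectively to itself. Also, $P$ maps $V$ conformally onto a strip and takes $\gamma$ to an arc of $\sL^{j+1}$ with the same scale, preserving orientation. Every $u\in\sL^j\cap K$ equals $g_s^j(1)$ for some $s$, so it lies on an arc of $\sL^j$ unless $u\in F$.

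\begin{lemma}\label{coord}
Suppose $g_s^j$ is univalent and $z\in\HH$. If $z_n\in\HH$, $z_n\to0$ and $\varphi_n^k(z_n)\to g_s^j(z)$, then $k=j$ and $z_n/s_n\to z$.
\end{lemma}

\begin{proof}
Let $E\subset\HH$ be any closed disk centered at $z$. By Rouch\'e's theorem, for almost all $n$ there is an $x_n\in E$ with $\varphi_n^j(s_nx_n)=\varphi_n^k(z_n)$. This means that
$$
s_nx_n-z_n+2\pi\ii\,(d^j\theta-d^k\theta)\in2\pi\ii\,\ZZ .
$$
Now $s_nx_n-z_n\to0$, and the $q$ angles $d^j\theta$ are distinct. Hence $k=j$, and $z_n/s_n=x_n\in E$ for almost all $n$.
\end{proof}

\begin{corollary}\label{iso}
Let $V$ and $\gamma$ be the strip and the arc of a univalent map $g_s^j$.
\begin{enumerate}
\item[(i)] If $R_n^k(t_n)\to u\in V$, then $k=j$ and $u=\gamma(c)$, where $c=\lim t_n/s_n$. Moreover, the unit tangent of $R_n^k$ at $t_n$ tends to that of $\gamma$ at $u$. In particular, $V\cap\La=\gamma$.
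\item[(ii)] If the strip of $g_{s'}^k$ meets $V$, then $k=j$, $0<\lim s'_n/s_n<+\infty$, and the two maps have the same strip and the same arc.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the lemma to $z_n=t_n$, and note that $s_n(\varphi_n^j)'(t_n)\to(g_s^j)'(c)\ne0$. For (ii), suppose $g^k_{s'}(z')=g^j_s(z)$ and take $z_n=s'_nz'$. Then $k=j$ and $s'_n/s_n\to c:=z/z'$. So $c>0$ and $g_{s'}^j(x)=g_s^j(cx)$ for all $x\in\HH$.
\end{proof}

Thus distinct $\La$-arcs have disjoint strips, and no arc belongs to two of the $\sL^j$. If $\gamma\ne\eta$ are arcs of $\sL$ with scales $s$ and $s'$, then $\lim s_n/s'_n$ is $0$ or $+\infty$, since otherwise $g_s$ and $g_{s'}$ would differ by a dilation of $\HH$. We write $\gamma<\eta$ if the limit is $0$. By (ii) this does not depend on the scales chosen, and it is a linear order.

\subsection{Proof of the Basic Structure Lemma}
Points of $\sL\cap J$ lie in no strip, so they belong to $F$. Now let $u\in(\sL\cap K)\sm F$. Write $u=g(1)$ with $g=g_s$ univalent, and let $V$ and $\gamma$ be its strip and arc. We know that $V\cap\sL=\gamma$.

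The Fatou component $B\supset V$ is invariant under $f$. It is not a Siegel disk, because the orbit $g(D^m)$ does not accumulate at $u$. It is not attracting, because then a neighborhood of $u$ would lie in the filled Julia set of $P_n$ for large $n$, whereas $R_n(s_n)\to u$. So $B$ is a basin at some point $w^+$, and $\gamma(t)\to w^+$ as $t\to+\infty$.

As $t\to0$, $\gamma(t)$ accumulates on a connected subset of $\sL\cap K$. This subset misses $V$ because $g$ is a homeomorphism, and it misses the other strips because they are disjoint from $V$. So it lies in $F$ and is a single point $w^-$. As $B$ contains no fixed point, $w^-\in\partial B\subset J$. If $w^-\ne w^+$, then Lemma \ref{three} and the Riemann--Hurwitz formula give two critical points in $B$.

It remains to see that no $u\in\sL\cap\mathring K$ is fixed. Since $\sL$ is connected and contains $\infty$, the Fatou component of $u$ contains points of $\sL\sm F$. It is therefore a basin, and so $u\notin F$. \qed

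\medskip
The $\sL$-arcs of the introduction are thus the arcs of $\sL^0$. Every $\La$-arc is the image of one of them under an iterate of $P$, so it also lies in a basin and has two endpoints in $F\cap J$. If $\gamma$ is a homoclinic $\La$-arc, then $\Delta_\gamma$ lies in the basin that contains $\gamma$, and $\ov{\Delta_\gamma}$ meets $J$ only at the base point. Hence
\begin{equation}\label{inside}
\text{any $\La$-arc that meets $\Delta_\gamma$ is inside $\gamma$, and is a homoclinic in the same basin.}
\end{equation}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{The itinerary of the ray}
Take $\ve>0$ so small that the open disks $O(w)$ of radius $\ve$ about the points $w\in F$ have disjoint closures. Let $O$ be their union.

\begin{lemma}\label{itin}
Only finitely many $\sL$-arcs are not contained in $O$. Denote them by $\alpha_1>\dots>\alpha_m$, and put $\alpha_0:=R$ and $w^-(\alpha_0):=\zeta$. Then
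$$
w^-(\alpha_k)=w^+(\alpha_{k+1})\quad(0\le k<m),\qquad w^-(\alpha_m)=\zeta_\infty,
$$
and $\sL\cap J$ consists of the points $w^-(\alpha_k)$.
\end{lemma}

\begin{proof}
The compact set $(\sL\cap K)\sm O$ is covered by finitely many strips, each of which meets $\sL$ in one arc. This proves finiteness.

Let $s^k$ be a scale of $\alpha_k$ for $k\ge1$, and put $s^0_n:=1$. Choose $T>1$ so that $\alpha_k(t)\in O(w^-(\alpha_k))$ for $t\le1/T$ and $k\ge0$, and $\alpha_k(t)\in O(w^+(\alpha_k))$ for $t\ge T$ and $k\ge1$. Consider the intervals
$$
I_n^k:=[\,Ts_n^{k+1},\,s_n^k/T\,]\quad(0\le k<m),\qquad I_n^m:=\,]\,0,\,s_n^m/T\,].
$$
We claim that $R_n(I_n^k)\subset O$ for almost all $n$. If not, choose $t_n\in I_n^k$ with $R_n(t_n)\notin O$. These points tend to a finite point of $\sL\sm O$. It has the form $\alpha_l(c)$, where $c>1/T$, and $c<T$ if $l\ge1$. By Corollary \ref{iso}(i), or directly if $l=0$, we have $c=\lim t_n/s_n^l$. But this limit is at most $1/T$ if $l\le k$, and at least $T$ if $l>k$. The claim follows.

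Being connected, $R_n(I_n^k)$ lies in one of the disks. Its upper end tends to $\alpha_k(1/T)$, so this disk is $O(w^-(\alpha_k))$. Its lower end tends to $\alpha_{k+1}(T)$ if $k<m$, and it is $\zeta_n\to\zeta_\infty\in F$ if $k=m$. This gives the stated equalities.

Finally, suppose $R_n(t_n)\to w\in J$. Potentials outside the intervals $I_n^k$ produce limits on the $\alpha_k$ or at $\infty$. So there is a $k$ with $t_n\in I_n^k$ for almost all $n$. Then $w$ is a point of $F$ in the closure of $O(w^-(\alpha_k))$, so $w=w^-(\alpha_k)$.
\end{proof}

No heteroclinic is contained in $O$, so there are finitely many, $\gamma_1>\dots>\gamma_N$. Put $w_0:=\zeta$ and $w_j:=w^-(\gamma_j)$. Deleting the homoclinics from the list in Lemma \ref{itin}, we obtain
\begin{equation}\label{chain}
w^+(\gamma_j)=w_{j-1},\qquad w_N=\zeta_\infty,\qquad \sL\cap J=\{w_0,\dots,w_N\}.
\end{equation}
Any given $\sL$-arc $\alpha$ appears in the list when $\ve$ is small. Therefore
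\begin{equation}\label{count}
w^+(\alpha)=w_j,\ \text{ where $j$ is the number of heteroclinics greater than $\alpha$.}
\end{equation}

\subsection{The chain does not close up}

\begin{lemma}\label{orbits}
If $a\ne b$, then $w_a$ and $w_b$ have disjoint orbits under $P$.
\end{lemma}

\begin{proof}
Both points are periodic, so if their orbits meet we may assume that $a>b$ and $P^{\circ r}(w_a)=w_b$ for some $r\ge0$. The arcs $\gamma_a,\dots,\gamma_{b+1}$ lead from $w_a$ to $P^{\circ r}(w_a)$. Their images under $P^{\circ kr}$, $0\le k<q$, are heteroclinic because $P$ is injective on $F$, and together they form a closed directed chain.

Take a shortest closed directed chain of heteroclinic $\La$-arcs. It has at least two arcs, and their endpoints $w^+$ are distinct. So these arcs lie in distinct basins, and with their endpoints they form a Jordan curve in $K$. The interior of this curve lies in a single Fatou component, yet it meets each of those basins. This is impossible.
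\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is \eqref{chain} together with Lemma \ref{orbits}. It shows that $\zeta=\zeta_\infty$ if and only if $N=0$. If $N\ge1$, we are in the wild case. If $N=0$, then $\sL$ is the union of $\ov R$ and the homoclinics, all of which are based at $\zeta$. The case is then tame if there are no homoclinics, and semi-wild otherwise. Constant sequences $P_n=P$ show that a tame $\zeta$ can be of either type.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

\subsection{One-way transversals}

\begin{lemma}\label{trans}
Let $\alpha\ne\alpha'$ be $\La$-arcs in the same basin $B$. There is a smooth compact path $\tau$ in $B$, with interior points on $\alpha$ and on $\alpha'$, such that the paths $P^{\circ j}\circ\tau$, $j\ge0$, meet $\La$ only transversally and all these crossings have the same sign.
\end{lemma}

\begin{proof}
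Let $\Pi:B\to\CC/\ZZ$ be the Fatou coordinate $\Phi$ reduced modulo $1$. Two points have the same image if and only if their forward orbits under $f$ meet. The strips $V\subset B$ are disjoint, and $f$ acts bijectively on each. So $\Pi$ embeds the quotients $V/f$ in the cylinder as disjoint annuli, each isomorphic to $\HH/(z\sim Dz)$. Every $\La$-arc $\gamma\subset B$ projects to a smooth Jordan curve in its annulus. This curve goes once around the cylinder in the positive direction, since $\Phi(\gamma(Dt))=\Phi(\gamma(t))+1$.

By Gr\"otzsch's inequality \cite[Appendix B]{M}, the moduli of disjoint essential subannuli of an annulus add up to at most its modulus. Hence only finitely many of our curves lie between $\Pi(\alpha)$ and $\Pi(\alpha')$. Choose a smooth embedded path $\sigma$ that crosses $\Pi(\alpha)$, the intermediate curves and $\Pi(\alpha')$, once each and transversally, and meets none of the other curves. All the curves go around the cylinder in the same direction, so the crossings have the same sign.

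Lift $\sigma$ to a path $\tilde\sigma$ in $\CC$. The full preimages of $\Pi(\alpha)$ and $\Pi(\alpha')$ in $\CC$ are $\Phi(\alpha)$ and $\Phi(\alpha')$. So $\tilde\sigma$ passes through $\Phi(x)$ and $\Phi(x')$ for some $x\in\alpha$ and $x'\in\alpha'$. For a large integer $m$, the path $\tau:=(\Phi|_W)^{-1}(\tilde\sigma+m)$ is defined and passes through $f^{\circ m}(x)\in\alpha$ and $f^{\circ m}(x')\in\alpha'$.

Given $j$, choose $k\ge0$ so that $q$ divides $j+k$. The holomorphic map $\Pi\circ P^{\circ k}$ takes $P^{\circ j}\circ\tau$ to $\sigma$. It takes each $\La$-arc in $P^{\circ j}(B)$ to one of the oriented curves, with non-zero derivative along the arc. So every intersection of $P^{\circ j}\circ\tau$ with $\La$ is transversal and has the sign found for $\sigma$.
\end{proof}

\subsection{The trapping theorem}
Suppose that two $\sL$-arcs $\gamma\le\eta$ lie in the same cycle of basins. Then $w^+(\gamma)$ and $w^+(\eta)$ have the same orbit, so Lemma \ref{orbits} and \eqref{count} show that
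\begin{equation}\label{between}
\text{every $\sL$-arc $\alpha$ with $\gamma<\alpha\le\eta$ is homoclinic.}
\end{equation}

\begin{theorem}\label{trap}
Let $\gamma\le\eta$ be $\sL$-arcs and let $0\le r<q$. Suppose that $P^{\circ r}(\gamma)$ and $\eta$ are distinct arcs in the same basin. Then every $\sL$-arc $\xi\le\gamma$ is inside one of the homoclinics
\begin{equation}\label{loops}
P^{\circ j}(\alpha),\qquad\text{where $\gamma<\alpha\le\eta$ and $j$ is a multiple of $r$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $j$ range over the multiples of $r$ modulo $q$, represented in $\{0,\dots,q-1\}$. Fix $z\in\xi$, and suppose that $z$ is not enclosed by any of the loops \eqref{loops}. By \eqref{inside}, it suffices to reach a contradiction.

\smallskip
\emph{Step 1: a neighborhood that does not wind around $z$.}
Let $Y$ be the union of $F$ and the loops \eqref{loops}. As $\xi$ is not one of these loops, $z\notin Y$. By Lemma \ref{itin}, all but finitely many of the loops lie in $O$, however small $\ve$ is. In particular, $Y$ is compact.

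Choose values of $\log(x-z)$ at the points $x\in F$, and continue them along each loop. They close up, because the loops have winding number $0$ about $z$. Take $\ve$ so small that $z\notin O$. On all but finitely many loops, the function just defined agrees with a fixed branch of the logarithm on $O$. So it is continuous on $Y$. A continuous logarithm on a compact set extends to a neighborhood. We obtain an open set $U\supset Y$ with $z\notin\ov U$ such that
\begin{equation}\label{zero}
\text{closed curves in $U$ have winding number $0$ about all points of a fixed disk around $z$.}
\end{equation}

\smallskip
\emph{Step 2: a closed curve in $U$.}
Take the path $\tau$ of Lemma \ref{trans} for $\eta$ and $P^{\circ r}(\gamma)$, and put $\tau^j:=P^{\circ j}\circ\tau$. It crosses $P^{\circ j}(\eta)$ at a point $b^j$ and $P^{\circ(j+r)}(\gamma)$ at a point $a^{j+r}$, these being the images of two fixed interior points of $\tau$. Replacing $\tau$ by $f^{\circ m}\circ\tau$ with $m$ large moves these points forward along their arcs, and brings each $\tau^j$ close to a point of $F$. So we may assume that $U$ contains each $\tau^j$, the part of $P^{\circ j}(\gamma)$ from $a^j$ onward, and the part of $P^{\circ j}(\eta)$ from $b^j$ onward. If $\xi=\eta$, we also arrange that $b^0$ comes after $z$.

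Transversal crossings persist. So for almost all $n$ the ray $R_n^j$ meets $\tau^{j-r}$ at a point $a_n^j\to a^j$, and meets $\tau^j$ at a point $b_n^j\to b^j$. Let $S_n^j$ be the segment of $R_n^j$ from $a_n^j$ to $b_n^j$, and let $\tau_n^j$ be the part of $\tau^j$ from $b_n^j$ to $a_n^{j+r}$. The concatenation
$$
\Gamma_n:=S_n^0\,\tau_n^0\,S_n^r\,\tau_n^r\,S_n^{2r}\,\tau_n^{2r}\cdots,
$$
continued until the index returns to $0$, is a closed curve.

Compare potentials using Corollary \ref{iso}(i). A limit of points of $S_n^j$ lies in $F$ or on an arc $P^{\circ j}(\alpha)$ with $\gamma\le\alpha\le\eta$. If $\alpha=\gamma$, it lies on one of the forward parts that we placed in $U$. So every such limit is in $U$, and $\Gamma_n\subset U$ for almost all $n$.

\smallskip
\emph{Step 3: the curve winds around $z$.}
For almost all $n$, every intersection of $R_n$ with a path $\tau^j$ is transversal and has the sign given by Lemma \ref{trans}. Otherwise, by Corollary \ref{iso}(i), the offending points would tend to an intersection of $\tau^j$ with an $\sL$-arc that violates that lemma. Write $z=\lim R_n(t_n)$. For almost all $n$, the point $R_n(t_n)$ lies in the disk of \eqref{zero}, and $t_n$ is less than the potential of $b_n^0$. Fix an $n$ for which all of the above holds.

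For a small real $\delta\ne0$, consider the piece of a neighboring external ray
$$
\rho(t):=\varphi_n(t+\ii\delta),\qquad t\ge t_n .
$$
It runs from the disk of \eqref{zero} to $\infty$, and it misses all the $S_n^j$. Since it is $C^1$-close to $R_n$ on bounded sets, its crossings with the $\tau_n^j$ are transversal and all have the same sign. There is at least one crossing if we choose the sign of $\delta$ so that $\rho$ passes $b_n^0$ on the side where $\tau_n^0$ leaves $R_n$. The algebraic intersection number of $\rho$ and $\Gamma_n$ is therefore not $0$. Up to sign, it is the winding number of $\Gamma_n$ about $\rho(t_n)$. This contradicts \eqref{zero}.
\end{proof}

\begin{corollary}\label{cor}
\mbox{}
\begin{enumerate}
\item[(i)] A basin that meets $\sL$ has exact period $q$ under $P$.
\item[(ii)] If a cycle of basins contains two $\sL$-arcs $\gamma<\eta$, both are homoclinics based at $w_N$.
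\item[(iii)] If $\gamma<\eta$ lie in the same basin, then $\gamma$ is inside $\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $P^{\circ r}(\gamma)$ is never an $\sL$-arc when $\gamma$ is one and $0<r<q$.

(i) If the basin of $\gamma$ had period $r<q$, the theorem would apply with $\eta=\gamma$. But then the list \eqref{loops} is empty.

(ii) The theorem applies for some $r$, so by \eqref{inside} every $\xi\le\gamma$ is homoclinic. By \eqref{between}, so is every $\xi\le\eta$. Now \eqref{count} gives $w^+(\gamma)=w^+(\eta)=w_N$.

(iii) By the theorem with $r=0$, the arc $\gamma$ is inside some $\alpha$ with $\gamma<\alpha\le\eta$. Such arcs $\alpha$ have diameter at least that of $\gamma$, so by Lemma \ref{itin} there are finitely many. Take the greatest. It lies in the basin of $\eta$, by \eqref{inside}. If $\alpha<\eta$, the theorem applied to this pair would put $\alpha$, and hence $\gamma$, inside some $\alpha'$ with $\alpha<\alpha'\le\eta$. So $\alpha=\eta$.
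\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The set $\sL\sm\sL^*$ is the union of the homoclinics, and they are based at points of $\sL\cap J=\{w_0,\dots,w_N\}$. By Corollary \ref{cor}(iii) and \eqref{inside}, two homoclinics are nested if and only if they share a basin. So each basin contains at most one earring, and there are finitely many earrings. By Corollary \ref{cor}(ii), a heteroclinic is the only $\sL$-arc in its basin, and so is a homoclinic based at $w_j$ with $j<N$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $M'$ be the number of earrings based at $w_0,\dots,w_{N-1}$. By Corollary \ref{cor}(ii), these earrings and the $N$ heteroclinics occupy $M'+N$ distinct cycles of basins. By Lemma \ref{orbits}, none of them is among the $\nu$ cycles attached to the orbit of $w_N$.

Each of these $M'+N+\nu$ cycles contains a critical point of $P$. A cycle that contains a heteroclinic has at least two, counted with multiplicity. Indeed, its length is $q$ by Corollary \ref{cor}(i), so with only one simple critical point $f$ would have degree $2$ on each of its basins, contrary to Lemma \ref{three}. Hence
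$$
2N+M'+\nu\le d-1 .
$$
The earrings based at $w_N$ lie in at most $\nu$ cycles, so $M^\#\le M'+\nu$. A cycle that contains such an earring has length $q$, so $q/p$ of its basins are at $w_N$, and each of them contains at most one earring. Thus $M\le M'+\nu q/p$. Both inequalities of Theorem \ref{C} follow. \qed

\end{document}
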